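# Legendrian doubles are classified by their thickenings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roy proved that joining two copies of a Lagrangian disc in the pages of an open book gives the standard Legendrian unknot. We classify the joins of Lagrangians $L$ of general topology. In every contact manifold, the join depends only on the manifold $L\times[0,1]$ and its formal data. In Liouville-fillable manifolds we prove the converse, under hypotheses on dimension, spin and Whitehead torsion. As a consequence, Roy's theorem holds exactly when the double of $L$ is a smooth standard sphere. We also constrain the topology of all exact Lagrangian fillings of a join.

## 1. Introduction

### 1.1. Joins

Throughout, $n\ge2$ and $(M^{2n+1},\xi)$ is a connected cooriented contact manifold. The manifold $L^n$ is compact and connected, with nonempty boundary, and $\hat L$ is $L$ with an open collar attached. Choose $f:\hat L\to\mathbb R$ with regular value $0$ and $L=\{f\ge0\}$. Put
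$$N_L=\{(q,t)\in\hat L\times\mathbb R: t^2\le f(q)\},\qquad DL=\partial N_L=L_-\cup L_+ .$$
Thus $N_L$ is $L\times[0,1]$ with rounded corners, and $DL$ is the double of $L$. Let $r:N_L\to L$ be the projection.

Let $\ell:L\to M$ be a Legendrian embedding. Identify a neighbourhood of its image with a neighbourhood of $L$ in $(J^1\hat L,\,dz+p\,dq)$. The **join** $S(\ell):DL\to M$ is the Legendrian embedding
$$S_\epsilon(q,t)=\big(q,\ p=-\epsilon t\,df_q,\ z=\tfrac23\epsilon t^3\big),\qquad \epsilon>0\text{ small}.\tag{1}$$
Standard neighbourhoods are unique up to isotopy, so the Legendrian isotopy class of $S(\ell)$ depends only on that of $\ell$.

We say that $L$ *lies in a page* if it is an exact Lagrangian with Legendrian boundary in a page of a supporting open book, with a primitive vanishing near $\partial L$. A standard deformation then makes $L$ Legendrian [R, §3.1], [Y, §2]. For a disc, (1) is Roy's $S_{join}(L)$. Lemma 5 identifies (1) with the union of two copies of $L$ in opposite pages, which is the double studied in [CE] and [Y].

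The **formal class** of $\ell$ is the bundle map
$$\Theta_\ell=d\ell_{\mathbb C}\oplus1:\ TN_L\otimes\mathbb C=r^*(TL\otimes\mathbb C)\oplus\mathbb C\longrightarrow\xi\oplus\mathbb C .$$
We consider it up to homotopy ($\simeq$) through fibrewise isomorphisms, allowing the base map to move. In the standard sphere it is just a homotopy class of trivialisations of $TN_L\otimes\mathbb C$.

A **stable equivalence** from $\ell':L'\to M$ to $\ell:L\to M$ is a diffeomorphism $\Phi:N_{L'}\to N_L$ with $\Theta_\ell\circ d\Phi\simeq\Theta_{\ell'}$. The manifolds $L$ and $L'$ need not be homeomorphic.

### 1.2. Previous results

- Courte and Ekholm [CE] showed that in $\mathbb R^{2n+1}$ the double is determined by $L$ and the trivialisation of $TL\otimes\mathbb C$.
- Roy [R] showed that for a disc $L$ in a page of any open book, both $S_{join}(L)$ and the stabilisation sphere $S_{stab}(L)$ are standard unknots.
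- Hughes and Roy [HR] identified the symmetric doubles of weave fillings in $\mathbb R^5$ with connected sums of standard tori.
- The strongest general result I know is Yildirim's [Y, Theorem 1.1]. In any open book, the double has a flexible filling in the sense of [EGL], and it depends only on the formal Lagrangian isotopy class of $L$.

These give sufficient conditions for two doubles to be isotopic. In the other direction, Lazarev [La, Theorem 1.16] showed that a flexibly fillable Legendrian determines the cohomology of its fillings in flexible domains, under hypotheses on $\pi_1$ and $c_1$. Exact fillings of the standard unknot are known to be contractible in the ball [CDGG]. The same is known in Liouville fillings of the standard sphere when the Maslov class vanishes [KK], [Sh].

### 1.3. New results

**Theorem A.** *In any contact manifold, if $\Phi$ is a stable equivalence from $\ell'$ to $\ell$, then $S(\ell')$ and $S(\ell)\circ\Phi|_{DL'}$ are isotopic as parametrised Legendrians.*

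The case $L=L'$, $\Phi=\mathrm{id}$ gives the isotopy statements of [CE] and [Y]. The main result is that stable equivalence is also necessary.

**Theorem B (classification).** *Let $M$ be the boundary of a Liouville domain. Assume one of the following:*

*(a) $n=2$;*

*(b) $n\ge5$, the universal cover of $L$ is spin, and $\mathrm{Wh}(\pi_1L)=0$;*

*(c) $n\ge5$, $L$ is spin, and $L$ lies in a page of an open book with trivial monodromy.*

*Then for every $\ell':L'\to M$, the submanifolds $S(\ell)$ and $S(\ell')$ are Legendrian isotopic if and only if $\ell$ and $\ell'$ are stably equivalent.*

Case (c) covers the doubles in $S^{2n+1}$ of all spin fillings in $B^{2n}$, with arbitrary fundamental group. The necessity comes from the next theorem, which makes no assumption on the orientability or Maslov class of the filling.

**Theorem C (fillings).** *Let $X$ be any Liouville domain with boundary $M$. Let $F\subset X$ be a connected exact Lagrangian filling of a Legendrian isotopic to $S(\ell)$, and use the isotopy to identify $\partial F=DL$. Then:*

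1. *The map $\pi_1(DL)\to\pi_1F$ is onto and factors through $r_*:\pi_1(DL)\to\pi_1L$.*
2. *$H_*(F,L_\pm;\mathcal A)=0$ for every local system $\mathcal A$ of $\mathbb F_2$-vector spaces on $F$.*
3. *If the cover of $L$ induced from the universal cover of $F$ is spin, then (2) holds for every local system.*

In particular, if $L$ is simply connected and spin, then $F$ is an h-cobordism from $L_-$ to $L_+$. For $n\ge5$ it is then diffeomorphic to $N_L$. Taking $L=D^n$, every connected exact filling of the standard unknot, in every Liouville domain, is contractible.

Suppose $L$ lies in a page $W$ of an open book with monodromy $\psi$. Attach to $W$, along $\partial L$, the cotangent bundle of a second copy of $L$. The resulting domain $W^+$ contains a closed exact Lagrangian $\Sigma\cong DL$.

**Corollary D (sharp form of Roy's theorem).** *In any contact manifold, $S(\ell)$ is the standard unknot if and only if $DL$ is diffeomorphic to $S^n$. For $n\ne4$ this holds if and only if $L$ is contractible.*

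*Suppose $DL\cong S^n$ and $L$ lies in a Weinstein page $W$. Then $\mathrm{Open}(W^+,\psi\circ\tau_\Sigma)$ is contactomorphic to $M$, and the sphere $S_{stab}(L):=\Sigma$ is also the standard unknot.*

For each $n\ge4$ this includes manifolds other than the disc, such as Mazur manifolds when $n=4$. They all occur as Lagrangians with Legendrian boundary in $B^{2n}$ [EGL].

**Corollary E.** *Let $\ell:L^2\to(S^5,\xi_{st})$ have vanishing Maslov class. A diffeomorphism of the surface $DL$ is realised by a loop of Legendrians based at $S(\ell)$ if and only if it extends over the handlebody $N_L$.*

For $n=3,4$, the proof of Theorem B gives only that $N_{L'}$ is an h-cobordism on $L$, still assuming that the universal cover of $L$ is spin. I do not know whether the spin hypothesis can be removed.

Theorem A is in the spirit of the h-principle of [EGL], but its proof does not use that result. The proof of Theorem C adapts the degree method of Eliashberg–Floer–McDuff [Mc] and Barth–Geiges–Zehmisch [BGZ]. Kim and Kwon [KK] used a disc version of that method for real fillings of the unknot.

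## 2. Legendrians with boundary

The following argument is essentially that of [CE, §3].

**Lemma 1.** *If $\ell_0,\ell_1:L\to M$ satisfy $\Theta_{\ell_0}\simeq\Theta_{\ell_1}$, then they are Legendrian isotopic. Hence so are their joins.*

*Proof.* We have $U(n+1)/U(n)=S^{2n+1}$ and $\dim(L\times[0,1])\le2n$. So the homotopy can be deformed, relative to its ends, to a homotopy of isomorphisms $TL\otimes\mathbb C\to\xi$. By Gromov's h-principle for Legendrian immersions [EM], such a homotopy yields a regular homotopy $\ell_s$ through Legendrian immersions.

For a generic $\ell_s$, there are finitely many triples $(q,q',s)$ with $q\ne q'$ and $\ell_s(q)=\ell_s(q')$. Since $L$ is connected and has boundary, its identity map is isotopic to an embedding $k:L\to L$ that misses all these points. Then $\ell_s\circ k$ is a Legendrian isotopy, and $\ell_i\circ k$ is isotopic to $\ell_i$ for $i=0,1$. ∎

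## 3. A model depending only on $N_L$

### 3.1. Cotangent bundles of manifolds with boundary

Let $Q$ be a compact manifold with boundary. Call a vector field $v$ on $Q$ *slow* if it points outward along $\partial Q$ and $\mathcal L_vg<2g$ for some metric $g$. Complete $Q$ to $\hat Q$ by the flow of $v$. On $T^*\hat Q$ put
$$\lambda_v=p\,dq-d\big(p(v)\big).$$
Its Liouville field $Z$ is $p\,\partial_p$ plus the cotangent lift of $v$. It is complete, covers $v$, and commutes with fibrewise scaling. Over $Q$ it satisfies $Z|p|^2>0$ for $p\neq0$.

Let $\beta$ be a defining function for $Q$ with $v\beta\le0$. Then $\{|p|^2\le\beta\}$ is a Liouville domain with completion $T^*\hat Q$. Its skeleton $K$ consists of the points of the zero section whose $v$-orbit stays in $Q$. Denote its contact boundary by
$$Y_Q=(T^*\hat Q\setminus K)/\mathbb R .$$
The zero section gives a Legendrian $\partial Q\subset Y_Q$. Sending $1\in\mathbb C$ to $Z$ gives a bundle map
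$$\Pi:\xi_{Y_Q}\oplus\mathbb C\cong T(T^*\hat Q)|_{Y_Q}\longrightarrow TQ\otimes\mathbb C .$$
Along $\partial Q$ it is the identity on $T\partial Q$, and it sends $1$ to an outward vector. For a contact map $\Psi$, we write $d\Psi$ for the induced map on $\xi\oplus\mathbb C$.

Any two slow fields are joined by a path of slow fields: first shrink them, then interpolate. Taking $\beta$ constant outside a thin collar gives a path of Liouville domains. All the contact forms vanish on $\partial Q$, so the Moser field in Gray's theorem is tangent to $\partial Q$. This proves:

**Naturality.** *A diffeomorphism $\Phi:Q'\to Q$ induces a contactomorphism $\Psi:Y_{Q'}\to Y_Q$ with $\Pi\circ d\Psi\simeq d\Phi\circ\Pi'$. It restricts to a diffeomorphism $\partial Q'\to\partial Q$ isotopic to $\Phi|_{\partial Q'}$.*

### 3.2. The case $Q=N_L$

Choose a Morse function on $L$ that is constant on $\partial L$, increases outward there, and has no critical point of index $n$. Let $v_L$ be a small multiple of its gradient, so that $v_L$ is slow. Its skeleton $K$ is compact and is a finite union of stable manifolds of dimension at most $n-1$. Let $V=T^*\hat L$, with Liouville domain $V_0$ as in §3.1. Then $V_0\cap\hat L=L$.

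Define $m:\hat L\to[0,\infty)$ by $m|_K=0$, $m|_{\partial L}=1$ and $v_Lm=\frac23m$. It is continuous, and smooth off $K$. Let $\chi$ be a smooth nondecreasing function that vanishes near $0$ and is the identity on $[1,\infty)$. For small $\eta>0$, we use the defining function
$$f=1-\eta\,\chi(m/\eta).$$

The field $v=v_L+\frac13x\,\partial_x$ is slow on $N=N_L=\{x^2\le f\}$, and $\hat N=\hat L\times\mathbb R_x$. So
$$E:=T^*\hat N=V\times\mathbb R^2,\qquad \lambda=\lambda_{v_L}+\tfrac23y\,dx-\tfrac13x\,dy,\qquad Z=Z_V+\tfrac13x\partial_x+\tfrac23y\partial_y .$$
We also write $K$ for the skeleton $K\times\{0\}$ of $E$. Put $Y=Y_N$, and let $K_\pm\subset Y$ be the images of $K\times\{(0,\pm1)\}$.

On the slice $\{y=1\}$ we have $\lambda=dz+p\,dq$, where $z=\frac23x-p(v_L)$. Thus the open set $\{y>0\}\subset Y$ is $J^1\hat L$. Let $j:L\to Y$ be its zero section. Note that $K_+\subset j(L)$.

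**Lemma 2.** *We have $\Pi\circ\Theta_j\simeq\mathrm{id}$. The join $S(j)$ is Legendrian isotopic to the inclusion $\partial N\subset Y$, within $\partial N\cup\{y>0\}$.*

*Proof.* The map $\Theta_j$ is the identity on $TL$ and sends $\partial_x$ to $Z=v_L+\frac23\partial_y$. Scale the term $v_L$ to zero and rotate $\partial_y$ to $\partial_x$. This proves the first claim.

All of $J^1\hat L$ is available, so we may take $\epsilon=1$ in (1). The point $S_1(q,t)$ has $x$-coordinate $t\,h(q)$, where $h=f-\frac32v_Lf$. Where $m\ge\eta$ we have $f=1-m$ and $h=1$. Where $m\le\eta$, the functions $f-1$, $v_Lf$ and $v_L^2f$ are $O(\eta)$.

Put $h_s=1+s(h-1)$ for $s\in[0,1]$. Along the hypersurface $\{x^2=fh_s^2\}$,
$$v(x^2-fh_s^2)=\tfrac23fh_s^2-v_L(fh_s^2)=\tfrac23+O(\eta)>0 .$$
So each embedding $(q,t)\mapsto(q,t\,h_s(q))$ of $\partial N$ is a global cross-section for $v$ on $\hat N\setminus K$.

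Taking $s=1$, the $Z$-orbits through $S_1$ sweep out the graph of a closed 1-form $\alpha$ on $\hat N\setminus K$. This graph lies in $\{y>0\}$. The graphs of $s\alpha$, for $0\le s\le1$, are $Z$-invariant Lagrangians, and they give the required isotopy in $Y$. The family of cross-sections shows that the resulting parametrisation of $\partial N$ is isotopic to the identity. ∎

**Lemma 3.** *Every compact subset of $Y\setminus K_-$ can be moved into any given neighbourhood of $K_+$ by a contact isotopy of $Y$.*

*Proof.* Define $c:V\to[0,\infty)$ by $c|_K=0$, $c|_{\partial V_0}=1$ and $Z_Vc=\frac43c$. It is continuous and proper, and smooth off $K$.

Let $\mu(c,c')\ge\max(c,c')$ be a smoothing of the maximum on $[0,\infty)^2\setminus\{0\}$. Choose it homogeneous of degree one, nondecreasing in each variable, and equal to $c'$ when $c\le c'/2$. Put
$$b=\sqrt{\mu(c,\,x^4+y^2)},\qquad H=xb .$$
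These functions are smooth on $E\setminus K$, and $ZH=H$. So the Hamiltonian flow of $H$ commutes with $Z$ and descends to a contact flow on $Y$. It is complete because $Y$ is compact. Choose its sign so that $\dot y=\partial_xH$. Then $\dot y=b+x\,\partial_xb\ge b$.

Both $H$ and $c$ are conserved. Since $b\ge x^2$, we have $|x|^3\le|H|\le b^{3/2}$. Hence $x$ stays bounded, and
$$\dot y\ \ge\ \max\big(\sqrt c,\ |H|^{2/3},\ y(0)\big).$$
The right side is a continuous function of the initial point, and it is positive except over $K_-$.

On a compact set of initial points not lying over $K_-$, therefore, $y\to+\infty$ uniformly while $c$ and $x$ stay bounded. Moving along $Z$ to the slice $\{y=1\}$ replaces $(c,x)$ by $(c/y^2,\,x/\sqrt y)$. This tends uniformly to $(0,0)$. ∎

**Proposition 4.** *Let $\ell:L\to M$ be Legendrian, and let $C\subset Y\setminus K_-$ be compact. There is a contact embedding $\kappa$ of a neighbourhood of $C\cup\{y\ge0\}$ into $M$ such that $d\kappa\simeq\Theta_\ell\circ\Pi$ and $\kappa|_{\partial N}$ is Legendrian isotopic to $S(\ell)$.*

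*Proof.* Let $\iota:U\to M$ be a contact embedding of a tubular neighbourhood of $j(L)$, with $\iota\circ j=\ell$. Then
$$d\iota\circ\Theta_j=\Theta_\ell\simeq\Theta_\ell\circ\Pi\circ\Theta_j .$$
Since $\Theta_j$ covers a homotopy equivalence $N\to U$, it follows that $d\iota\simeq\Theta_\ell\circ\Pi$.

By Lemma 3 there is a contactomorphism $\theta$, contact isotopic to the identity, that takes $C\cup\{y\ge0\}$ into $U$. Put $\kappa=\iota\circ\theta$. Then $d\kappa\simeq\Theta_\ell\circ\Pi$, and so $\Theta_{\kappa j}\simeq\Theta_\ell$. By Lemma 2, $\kappa|_{\partial N}$ is isotopic to $S(\kappa j)$. By Lemma 1, this is isotopic to $S(\ell)$. ∎

**Lemma 5.** *If $L$ lies in a page $W$, its join is isotopic to the union of the copies of $L$ in two opposite pages. For trivial monodromy, this union is the ideal boundary of $\hat L\times\mathbb R_x\subset\hat W\times\mathbb R^2$.*

*Proof.* Consider trivial monodromy first. We may use the form $\frac23y\,dx-\frac13x\,dy$ on $\mathbb R^2$. Indeed, it differs from the radial form by a multiple of $d(xy)$, so the Gray isotopy preserves $\{y\ge0\}$ and the Legendrians in question.

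We may assume $\lambda_W|_{\hat L}=0$. On a Weinstein neighbourhood of $L$ we have $\lambda_{v_L}-\lambda_W=dg$, with $g$ vanishing on the zero section. Cut $g$ off and add its differential to $\lambda_W$. The Liouville flows then extend the Weinstein chart to an embedding $V\to\hat W$ that preserves Liouville forms and takes $\hat L$ onto $\hat L$. This embedding carries the isotopy of Lemma 2 to the required one.

The isotopy lies in the half $\{y\ge0\}$ of the open book. A neighbourhood of that half does not depend on the monodromy, so the general case follows. ∎

## 4. Proof of Theorem A

Use primes for the model of $L'$. Let $\Psi:Y'\to Y$ be the contactomorphism induced by $\Phi$.

Let $T\subset Y'$ be the trace of the isotopy in Lemma 2, together with the images of all $S_\epsilon$ for $0\le\epsilon\le1$. It contains $j'(L')$ and is a finite union of smooth images of $DL'\times[0,1]$. The set $K_-$ has dimension at most $n-1$, and
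$$(n+1)+(n-1)<2n+1=\dim Y .$$
Finitely many contact vector fields span every tangent space of $Y$. By Sard's theorem there is therefore an arbitrarily small contact isotopy $\nu_s$ with $\nu_1\Psi(T)\cap K_-=\emptyset$. Take it so small that every $\nu_s(\partial N)$ also misses $K_-$.

Apply Proposition 4 to $C=\nu_1\Psi(T)\cup\bigcup_s\nu_s(\partial N)$. Put $k=\kappa\nu_1\Psi j':L'\to M$. We have parametrised Legendrian isotopies
$$S(\ell)\circ\Phi|_{DL'}\ \sim\ \kappa\circ\Phi|_{DL'}\ \sim\ \kappa\nu_1\Psi|_{\partial N'}\ \sim\ S(k).$$
Moreover,
$$\Theta_k\simeq\Theta_\ell\circ\Pi\circ d\Psi\circ\Theta_{j'}\simeq\Theta_\ell\circ d\Phi\circ\Pi'\circ\Theta_{j'}\simeq\Theta_\ell\circ d\Phi\simeq\Theta_{\ell'} .$$
By Lemma 1, $S(k)\sim S(\ell')$. ∎

## 5. Sweeping a filling by holomorphic discs

Let $F\subset X$ be as in Theorem C. Introduce corners so that $\partial F=\partial(L\times[0,1])$.

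**Proposition 6.** *There are a compact connected $n$-manifold $P$ and maps $e:(P,\partial P)\to(L,\partial L)$ and $\mathcal E:P\times[0,1]\to F$ with the following properties.*

*(i) $\mathcal E=e\times\mathrm{id}$ on $\partial(P\times[0,1])$.*

*(ii) $e$ is a diffeomorphism over a neighbourhood of $\partial L$, and $\mathcal E$ is a diffeomorphism over a neighbourhood of $\partial L\times[0,1]$.*

*(iii) If the universal cover of $F$ is spin, then $w_1(P)$ vanishes on $\ker(e_*:\pi_1P\to\pi_1L)$.*

*Proof.* **Step 1: coordinates and constants.** Lift the embedding $\kappa$ of Proposition 4 to symplectisations. This identifies a $Z$-invariant open set $\mathcal U\subset E$, containing $\{y\ge0\}\setminus K$, with an open subset of the completion $\hat X$. The identification preserves Liouville forms.

After a Hamiltonian isotopy, the completion $\hat F$ agrees with the cone $(\hat L\times\mathbb R_x)\setminus K$ outside a compact set. By applying the negative Liouville flow, we can make them agree outside any given neighbourhood of the skeleton of $X$.

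Use the complex coordinate $w=y+ix$ on $\mathbb R^2$, and fix a compatible almost complex structure $J_V$ on $V$. Let $B_\rho\subset V$ be the open $\rho$-neighbourhood of $\partial V_0$, and let $D_\rho=\{|w|<\rho\}$. Choose $\delta>0$ so that $\bar B_{3\delta}\times\bar D_{3\delta}$ is a compact subset of $\mathcal U$.

The monotonicity lemma [Si] gives $\hbar>0$ with the following property. A nonconstant connected holomorphic curve that is proper in a $\delta$-ball and passes through its centre has area at least $\hbar$. We use this in two cases:

- $(J_V\oplus i)$-curves without boundary, with centre in $\bar B_{2\delta}\times\bar D_{2\delta}$;
- $J_V$-curves with boundary on $\hat L$, with centre in $\bar B_\delta$.

Choose a smooth compact convex disc $\Omega\subset D_\delta\cap\{y\ge0\}$ of area
$$A<\min(\hbar,\delta^2/2),$$
meeting the $x$-axis in a segment $I=[-a,a]$ with $a>0$. Put $\gamma=\partial\Omega$ and $O=D_\delta\cap\{y>y_0\}$. Take $y_0>0$ so small that $O$ meets $\Omega$ and the connected set $O\setminus\Omega$ has area greater than $A$. Define the compact set
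$$R=(\bar B_{3\delta}\times\bar D_{3\delta})\cup(V_0\times\bar O)\subset\mathcal U .$$

**Step 2: closing up the filling.** Both $R$ and the closure of $\big(\hat L\times(\mathbb R_x\cup\gamma)\big)\setminus(L\times I)$ miss a neighbourhood of the skeleton of $X$. So we may assume that $\hat F$ agrees with the cone near these sets. Then $\partial(L\times I)$ bounds a compact piece $F_0\cong F$ of $\hat F$. Put
$$G=F_0\cup\big((\hat L\times\gamma)\setminus(L\times I)\big),\qquad G_0=F_0\cup\big(L\times(\gamma\setminus I)\big).$$
Then $G$ is an embedded Lagrangian that agrees with $\hat L\times\gamma$ in $R$. Its compact part $G_0$ is bounded by $\partial L\times\gamma$.

Fix a biholomorphism $\varrho:\mathbb D\to\Omega$. Fix distinct points $\zeta_0,\zeta_1,\zeta_2\in\partial\mathbb D$ with $w_k:=\varrho(\zeta_k)\in O$. Cutting $G_0$ along $L\times\{w_0\}$ gives $F_0$ with two collars attached, and we identify this manifold with $F$.

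Since $\partial F_0$ is connected, $\lambda|_{F_0}$ has a primitive vanishing near $\partial F_0$. Hence $[\lambda|_G]$ is $A$ times the class dual to $\hat L\times\{w_0\}$. Every disc $u$ with boundary on $G$ therefore satisfies
$$\operatorname{area}(u)=A\cdot\big(\partial u\cdot(\hat L\times\{w_0\})\big).\tag{2}$$

**Step 3: the moduli space.** Enlarge $X$ by the Liouville flow to a domain $X_1$ containing $R\cup G_0$ in its interior. Consider families $J_\zeta$, $\zeta\in\mathbb D$, of compatible almost complex structures on $\hat X$. We require them to equal $J_V\oplus i$ on $R$, and to equal a fixed cylindrical structure outside $X_1$.

Let $\mathcal M$ be the space of $J_\zeta$-holomorphic maps $u:(\mathbb D,\partial\mathbb D)\to(\hat X,G_0)$ of area $A$ and Maslov index $2$ that satisfy
$$u(\zeta_k)\in L\times\{w_k\}\qquad(k=0,1,2).$$
By the maximum principle, these discs lie in $X_1$. For $q\in L\cap B_\delta$, the *standard disc* $u_q=(q,\varrho)$ belongs to $\mathcal M$.

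*Claim 1. Let $u$ be a holomorphic disc of area $A$ with boundary on $G$ and with $u(\zeta_k)\in\hat L\times\{w_k\}$. If $u$ meets $B_\delta\times D_\delta$, then $u=(q,\varrho)$ for some $q$.*

A $\delta$-ball centred on $\bar B_{2\delta}\times\partial D_{2\delta}$ lies in $R$ and misses $G$. Since $A<\hbar$, the disc $u$ misses $\bar B_{2\delta}\times\partial D_{2\delta}$. So on $u^{-1}(B_{2\delta}\times D_{2\delta})$, the $V$-component of $u$ is a proper holomorphic map to $B_{2\delta}$ with boundary on $\hat L$.

By monotonicity, this map is constant on any component whose image meets $B_\delta$. By properness such a component is compact, so it is all of $\mathbb D$. The $w$-component has boundary on $\gamma$ and area $A$, so it is a biholomorphism onto $\Omega$. The three point conditions make it $\varrho$. This proves Claim 1.

*Claim 2. For $u\in\mathcal M$, the loop $u|_{\partial\mathbb D}$ meets $L\times\{w_0\}$ only at $\zeta_0$, and crosses it there transversely and positively.*

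By Claim 1 we may assume that $u$ misses $\partial V_0\times O$. Then $u^{-1}(V_0\times O)$ is open in $\mathbb D$, and $w\circ u$ is a proper holomorphic map from it to $O$. This map is nonconstant on each component. Otherwise that component would be all of $\mathbb D$, contradicting $w_0\ne w_1$.

The map has no boundary values in the connected set $O\setminus\Omega$. If it took one value there, it would take all of them, and $u$ would have area greater than $A$. So its values lie in $\Omega$.

By the Hopf lemma, its boundary values move along $\gamma$ with strictly positive speed. Thus all crossings of $L\times\{w_0\}$ are transverse and positive. By (2) there is exactly one. This proves Claim 2.

**Step 4: transversality and compactness.** Suppose $u\in\mathcal M$ lies entirely in $R$. Its $V$-component is constant by exactness of $\hat L$, so $u=(q,\varrho)$. Its linearised problem is the sum of the trivial problem $(\mathbb C^n,\mathbb R^n)$ and a line bundle of Maslov index $2$ with three boundary constraints. Both summands are regular.

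Every other $u\in\mathcal M$ maps an open subset of $\mathbb D$ into $\operatorname{int}X_1\setminus R$, where $J_\zeta$ can be varied freely. Since $J$ depends on $\zeta$, no injectivity is needed, and the usual argument applies [MS, §§3.2, 3.4]. Namely, restrict the universal linearisation to sections vanishing at the $\zeta_k$. An element annihilating its image vanishes on that open set, and hence everywhere by unique continuation.

For generic $J$, therefore, $\mathcal M$ is a manifold of dimension $(n+1)+2-3=n$. By Claim 1 its boundary is $\{u_q:q\in\partial L\}$.

There are no sphere bubbles, since $\hat X$ is exact. By (2), a disc bubble would absorb all the area. There would then be exactly one bubbling point, and the sequence would converge to a constant away from it. This constant would lie in two of the disjoint sets $L\times\{w_k\}$, which is impossible. By Gromov compactness, $\mathcal M$ is compact.

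**Step 5: the maps.** Let $P$ be a component of $\mathcal M$ with nonempty boundary. Define $e$ by $u(\zeta_0)=(e(u),w_0)$.

By Claim 1, points of $L$ near $e(\partial P)$ have exactly one preimage. So $e$ has degree one mod $2$ and is onto. Hence $P$ contains $u_q$ for every $q\in L\cap B_\delta$.

Cut $\partial\mathbb D$ at $\zeta_0$ to obtain $[0,1]$. By Claim 2, boundary evaluation gives a map $\mathcal E:P\times[0,1]\to F$. Properties (i) and (ii) follow from Claim 1.

**Step 6: orientations.** Assume that the universal cover of $F$ is spin. Let $\sigma$ be a loop in $P$ such that $e\circ\sigma$ bounds a disc in $L$. The boundaries of the holomorphic discs along $\sigma$ form a torus in $G_0$.

The class $w_1(TG)$ vanishes on both generators of this torus. One generator is contractible, and the other bounds a disc of even Maslov index.

Cut the torus along $L\times\{w_0\}$, and cap both ends with the disc in $L$. This gives a sphere in $F$ whose image in $G_0$ is homologous to the torus. So $w_2(TG)$ vanishes on the torus too. Since $TG$ has rank at least $3$, its pullback to the torus is trivial.

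A trivialisation of the totally real boundary condition orients the determinant line of a Cauchy–Riemann operator on the disc, continuously in families [FOOO, §8.1]. The three constraints are cooriented. Hence $P$ is orientable along $\sigma$, which proves (iii). ∎

## 6. Proof of Theorem C

We use an elementary fact. Consider a boundary-preserving map between compact connected manifolds of equal dimension that is a homeomorphism over some nonempty open set. Such a map is onto on $\pi_1$. To see this, lift it to the cover corresponding to the image of $\pi_1$. The lift has mod $2$ degree one over one sheet and zero over any other, so there is only one sheet.

By Proposition 6, the fact applies to $e$, to $\mathcal E$, and to $e\times\mathrm{id}:\partial(P\times[0,1])\to DL$.

**(1)** Let $i:L=L\times\{0\}\to F$ be the inclusion. The map $\mathcal E$ is homotopic to $i\circ e\circ\mathrm{pr}_P$, so $i_*$ is onto. Any $a\in\pi_1(DL)$ can be written as $(e\times\mathrm{id})_*a'$. Its image in $\pi_1F$ is
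$$\mathcal E_*a'=i_*e_*(\mathrm{pr}_P)_*a'=i_*r_*a .$$

**(2)** The map $\mathcal E$ has degree one mod $2$ and respects the decomposition of the boundary. By Poincaré–Lefschetz duality, every class in $H_*(F,L\times\{0\};\mathcal A)$ has the form
$$c\cap[F]=\mathcal E_*\big(\mathcal E^*c\cap[P\times[0,1]]\big).$$
It therefore comes from $H_*(P\times[0,1],P\times\{0\};\mathcal E^*\mathcal A)=0$. The same argument applies to $L\times\{1\}$.

**(3)** Apply (2) with $\mathcal A=\mathbb F_2[\pi_1F]$. The induced cover of $L$ then includes into the universal cover of $F$ by a mod $2$ homology equivalence. So the universal cover of $F$ is spin.

By Proposition 6(iii) and the surjectivity of $e_*$, we have $w_1(P)=e^*\omega$ for some $\omega\in H^1(L;\mathbb F_2)$. For any $c\in H^{n-1}(L,\partial L;\mathbb F_2)$, Wu's formula gives
$$\langle\omega c,[L]\rangle=\langle w_1(P)\,e^*c,[P]\rangle=\langle Sq^1e^*c,[P]\rangle=\langle Sq^1c,[L]\rangle=\langle w_1(L)\,c,[L]\rangle .$$
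By duality, $\omega=w_1(L)$. Thus $\mathcal E^*w_1(F)=w_1(P\times[0,1])$.

By Proposition 6(ii), $\mathcal E$ now has degree $\pm1$ on twisted integral fundamental classes. So the argument for (2) applies to every local system. ∎

## 7. Proof of Theorem B

Sufficiency is Theorem A. For necessity we need two observations.

*First, $S(\ell)$ has an exact filling diffeomorphic to $N_L$, compatibly with its parametrisation.* Choose a compactly supported function $g$ on $\hat N$ that equals $x$ near $K$. The graph of $dg$ misses $K\times\{x=0,\ y\le0\}$, so it projects to a compact subset of $Y\setminus K_-$. Apply Proposition 4 to that subset and lift $\kappa$ to symplectisations. This embeds the graph as the required filling in $\hat X$.

*Second, $\Theta_\ell|_{DL}$ is homotopic to $dS(\ell)_{\mathbb C}\oplus1$,* where $1$ corresponds to the outward normal of $N_L$. This follows from $d\kappa\simeq\Theta_\ell\circ\Pi$ and the description of $\Pi$ along $\partial N$.

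Now suppose that $S(\ell')$ is isotopic to $S(\ell)\circ\phi$ for a diffeomorphism $\phi:DL'\to DL$. Identify the two doubles by $\phi$. Then $F=N_{L'}$ fills $S(\ell)$, and $N_L$ fills $S(\ell')$. Applying Theorem C(1) to both fillings gives
$$\ker\big(\pi_1DL\to\pi_1N_L\big)=\ker\big(\pi_1DL\to\pi_1N_{L'}\big).\tag{3}$$
Both maps in (3) are onto. Since $L_\pm\to N_L$ are homotopy equivalences, the maps $\pi_1L_\pm\to\pi_1F$ are isomorphisms.

It suffices to find a diffeomorphism $\Phi:F\to N_L$ that agrees with $\phi$ on $L_-$, away from a collar of $\partial L_-$. Indeed, the second observation gives $\Theta_\ell\circ d\Phi\simeq\Theta_{\ell'}$ over that subset. The subset is a deformation retract of $F$, so $\Phi$ is then a stable equivalence.

**(a)** Both $N_L$ and $N_{L'}$ are three-dimensional handlebodies, possibly nonorientable. By (3) and Dehn's lemma, $\phi$ extends over a complete system of meridian discs. By irreducibility it extends over the remaining ball.

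In cases (b) and (c), the cover of $L$ in Theorem C(3) is the universal cover, which is spin. So $F$ is an h-cobordism from $L_-$ to $L_+$, trivial along $\partial L\times[0,1]$. It has dimension at least $6$. By the s-cobordism theorem, it remains to show that $\tau(F,L_-)=0$.

**(b)** The Whitehead group vanishes by hypothesis.

**(c)** We use the main theorem of Suárez [Su]:

> Let $C$ be an exact, orientable, spin Lagrangian cobordism of dimension greater than $5$ between two closed Lagrangians in a tame symplectic manifold. If both end inclusions induce isomorphisms on $\pi_1$, then $C$ is diffeomorphic to a product cobordism.

Take $\hat X=\hat W\times\mathbb R^2$. By Lemma 5 and the Liouville flow, we may assume that $\hat F$ equals $\hat L\times\mathbb R_x$ outside a compact subset of $\operatorname{int}W\times\mathbb R^2$.

Form $W^+\supset\Sigma=L\cup L$ as in §1.3. Glue $\hat F\cap(W\times\mathbb R^2)$ to the product of the second copy of $L$ with $\mathbb R_x$. This gives an exact Lagrangian cobordism from $\Sigma$ to $\Sigma$ in $\hat W^+\times\mathbb R^2$, whose compact part is
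$$F^+=F\cup_{\partial L\times[0,1]}(L\times[0,1]).$$
It is an h-cobordism because $F$ is. It is spin because $\Sigma\cong\partial N_L$ is. Suárez's theorem gives $\tau(F^+,\Sigma)=0$.

By the sum formula, $\tau(F^+,\Sigma)$ is the image of $\tau(F,L_-)$ under $\mathrm{Wh}(\pi_1L)\to\mathrm{Wh}(\pi_1\Sigma)$. This map is injective, since $\Sigma$ retracts onto $L$. Hence $\tau(F,L_-)=0$. ∎

## 8. Proofs of the corollaries

**Corollary D, the join.** If $S(\ell)$ is the unknot, then $DL\cong S^n$. If $DL\cong S^n$, then $L$ is contractible, because it is a retract of $DL$ and its inclusion is null-homotopic.

Suppose $L$ is contractible. Then $N_L\cong D^{n+1}$ in each of the following cases:

- $n\le3$, because $L$ is a disc (by Perelman's theorem when $n=3$);
- $n\ge5$, by the h-cobordism theorem, since $DL$ is simply connected;
- $n=4$ and $DL\cong S^4$, by [Mi, §9].

Since $M$ is connected, a disc has only one formal class. So $\ell$ is stably equivalent to the standard Legendrian disc in a Darboux chart. The join of that disc is the standard unknot, and Theorem A applies.

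**Corollary D, the stabilisation.** When $L$ is a disc, stabilisation preserves the contact manifold by Giroux's theorem [vK], and $\Sigma$ is the unknot by Roy's theorem [R]. This covers $n\le3$. For $n\ge4$ we reduce to the case of a disc.

Let $L^\circ$ be the second copy of $L$ with an open ball removed. It is built on $\partial L$ from handles of index less than $n$. So $W^+=W_1\cup h^n$, where $W_1=W\cup C$ and $C$ is a subcritical Weinstein cobordism. This cobordism deformation retracts onto $\partial W\cup_{\partial L}L^\circ$.

We have $\pi_1\partial W\cong\pi_1W$, and $L$ is contractible. So $\pi_1\partial L\to\pi_1\partial W$ is trivial. Since $L^\circ$ is simply connected, it follows that $\pi_1\partial W\cong\pi_1C$.

The relative chain complex of the universal cover of $(C,\partial W)$ is induced from the acyclic $\mathbb Z$-complex $C_*(L^\circ,\partial L)$. It is therefore acyclic with zero torsion. The upper boundary of $C$ also has fundamental group $\pi_1C$, because the dual handles have index greater than $n$. Thus $C$ is smoothly a product.

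A subcritical Weinstein structure on a product cobordism of dimension at least $6$ is homotopic, relative to the negative end, to one without critical points [CiE, Chapter 14]. Hence $\mathrm{Open}(W_1,\psi)\cong M$.

Finally, $\Delta=\Sigma\cap W_1$ is the complement of a ball in $S^n$, so it is a Lagrangian disc. By the disc theorem, a parametrisation of $\Sigma$ can be isotoped so that $\Delta$ and the core of $h^n$ are its hemispheres. So $\mathrm{Open}(W^+,\psi\circ\tau_\Sigma)$ is the ordinary stabilisation of $\mathrm{Open}(W_1,\psi)$ along $\Delta$, and the case of a disc applies. ∎

**Corollary E.** A diffeomorphism realised by a Legendrian loop extends over $N_L$, by the proof of Theorem B(a).

Conversely, $N_L$ is homotopy equivalent to a graph. So a trivialisation of $TN_L\otimes\mathbb C$ is determined up to homotopy by its Maslov class. Here that class is zero, so every diffeomorphism of $N_L$ is a stable equivalence. Theorem A realises its restriction to $DL$ by a Legendrian loop. ∎
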